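\documentclass{article}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}[section]

\newcommand\R{\mathbb{R}}
\newcommand\Z{\mathbb{Z}}
\newcommand\E{\mathbb{E}\,}
\newcommand\Prob{\mathbb{P}}
\newcommand\En{\mathcal{E}}
\newcommand\Di{\mathcal{D}}
\newcommand\one{\mathbf{1}}
\renewcommand\epsilon{\varepsilon}
\DeclareMathOperator\osc{osc}
\DeclareMathOperator\vol{vol}
\DeclareMathOperator\sgn{sgn}
\DeclareMathOperator*\argmin{argmin}

\title{On the monotonicity of the consensus time\\
in $\ell^p$-energy minimization}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In the $\ell^p$-energy minimization dynamics, randomly chosen vertices of a
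finite graph adopt the $p$-mean of the opinions of their neighbors. Amir,
Nazarov and Peres asked whether the time needed to reach consensus is
approximately decreasing in $p$. We show that it is not, and decide the
matter for every pair of exponents $1<p<q<\infty$. If $p\leq2\leq q$, the
worst-case consensus time for $q$ exceeds the one for $p$ by at most a
logarithmic factor, on every graph. For all other pairs it can be larger by a
power of the number of vertices, even on planar graphs of maximal degree three.
If both dynamics start from one prescribed profile, a polynomial loss is
possible for every pair of distinct exponents.
\end{abstract}

\section{Introduction}

Consider a finite, connected, simple graph $G=(V,E)$ on $n\geq2$ vertices. We
think of the vertices as agents, each of whom holds an opinion in $[0,1]$ and
can observe the opinions of its neighbors. Fix an exponent $p\in(1,\infty)$.
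The {\em $\ell^p$-energy minimization dynamics}, studied by Amir, Nazarov and
Peres \cite{ANP}, start from a profile $f_0:V\to[0,1]$. At each time
$t=1,2,\dots$ a vertex $v_t$ is drawn uniformly at random, independently of the
past. Its opinion is replaced by $f_t(v_t)=M_pf_{t-1}(v_t)$, where
\begin{equation}\label{rule}
M_pf(v):=\argmin_{y\in\R}\sum_{w\sim v}|f(w)-y|^p,
\end{equation}
and all other opinions are kept. For $p=2$ this is the asynchronous version of
DeGroot's linear averaging model \cite{DeGroot}. For $p\neq2$ the rule is
nonlinear: it resembles a median if $p$ is close to $1$, and is governed by the
most extreme neighbors if $p$ is large.

The oscillation $\osc f_t=\max f_t-\min f_t$ never increases and tends to $0$
almost surely. What has to be understood is how long this takes.

\begin{definition}
Let $\epsilon\in(0,\frac12]$.
\begin{enumerate}[(i)]
\item The {\em consensus time} from the profile $f_0$ is
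$\tau_p(\epsilon):=\min\{t\geq0:\ \osc f_t\leq\epsilon\}$.
\item The {\em worst-case consensus time} of $G$ is
$T_p(G,\epsilon):=\sup_{f_0:V\to[0,1]}\E\tau_p(\epsilon)$.
\end{enumerate}
\end{definition}

\noindent
The linear case was analyzed by Elboim, Peres and Peretz \cite{EPP}. For
general $p$, Amir, Nazarov and Peres (Thm.\ 1.2 in \cite{ANP}) proved
\begin{equation}\label{anp}
T_p(G,\epsilon)\leq C_p\,n^{\max\{2p/(p-1),\,3\}}\log(n/\epsilon)
\end{equation}
and showed that the power of $n$ is optimal. This power is non-increasing in
$p$, which suggests that larger exponents lead to faster agreement. In
Question 6.1 of \cite{ANP} they ask whether an approximate form of this
monotonicity holds uniformly over all graphs and initial profiles. Gan, Peres
and Zuo (Question 6.1 in \cite{GPZ}) conjectured the corresponding statement
for worst-case times in the model with prescribed boundary values. Gan
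\cite{Gan} obtained estimates on special families of graphs, among them boxes
and trees, and derived a partial answer to the question of \cite{ANP}.

We show that the answer is negative, and that the worst-case times are
approximately ordered on all graphs precisely when the value $2$ lies between
the two exponents. Section 2 contains the positive part. For $p\leq2\leq q$ we
compare both dynamics with the spectral gap of $G$ and obtain
$$T_q(G,\epsilon)\leq C_{p,q}\log(n/\epsilon)\;T_p(G,\tfrac12)$$
with no assumption on the degrees (see Theorem \ref{positive}).

In Section 3 we turn to the remaining cases $p<q<2$ and $2<p<q$. For each such
pair we construct planar graphs of maximal degree $3$ on which
$T_q\geq n^{\alpha}\,T_p$ for some $\alpha>0$ (Theorem \ref{negative}). The
same graphs refute the conjecture of \cite{GPZ} (see Remark \ref{rem}). They
also show that, for every $p\neq2$, subdividing some edges once can change
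$T_p$ by a power of $n$.

The last section deals with a common initial profile. In that setting no pair of
distinct exponents is ordered, not even on trees (Theorem \ref{common}).

\section{Exponents on opposite sides of 2}

Throughout, $c$ and $C$ denote positive constants that may change from line to
line and, unless stated otherwise, depend only on the exponents. We write
$X\asymp Y$ if $cY\leq X\leq CY$. Every edge $e$ is given an arbitrary
orientation and $\nabla_ef$ is the increment of $f$ along it. The degree of $v$
is $d(v)$, and $\vol(S):=\sum_{v\in S}d(v)$. The spectral gap of simple random
walk on $G$ is
$$\gamma:=\min\bigg\{\frac{\sum_e|\nabla_eg|^2}{\sum_vd(v)\,g(v)^2}:\
g\neq0,\ \sum_vd(v)\,g(v)=0\bigg\}.$$

\begin{theorem}\label{positive}
For every $G$ and $\epsilon\in(0,\frac12]$ the following holds.
\begin{enumerate}[(a)]
\item If $2\leq q<\infty$, then
$T_q(G,\epsilon)\leq C\,n\gamma^{-1}\log(n/\epsilon)$.
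\item If $1<p\leq2$, then $T_p(G,\frac12)\geq c\,n\gamma^{-1}$.
\end{enumerate}
In particular, $T_q(G,\epsilon)\leq C\log(n/\epsilon)\,T_p(G,\frac12)$ whenever
$p\leq2\leq q$.
\end{theorem}

\subsection{The energy lost in an update}

We prepare the proof with two lemmas that are valid for all $p\in(1,\infty)$.
Set $\psi(x):=|x|^{p-1}\sgn x$. By homogeneity and compactness,
\begin{equation}\label{psi}
\frac{\psi(x)-\psi(y)}{x-y}\asymp\big(|x|+|x-y|\big)^{p-2}
\qquad\text{for }x\neq y.
\end{equation}
The {\em energy} and the {\em $p$-Laplacian} of $f$ are
$$\En(f):=\sum_e|\nabla_ef|^p,\qquad
\Delta f(v):=\sum_{w\sim v}\psi\big(f(w)-f(v)\big),$$
and summation by parts reads
\begin{equation}\label{parts}
\sum_e\psi(\nabla_ef)\,\nabla_eg=-\sum_vg(v)\,\Delta f(v).
\end{equation}
The number $M_pf(v)$ is the unique zero of the increasing function
$y\mapsto\sum_{w\sim v}\psi(y-f(w))$. Hence $M_p$ is monotone and commutes with
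affine maps of the opinion scale.

Given $f$, let $\delta(v):=|M_pf(v)-f(v)|$ and let $D(v)\geq0$ be the amount by
which an update at $v$ lowers the energy. With $\Di(f):=\sum_vD(v)$ we have
\begin{equation}\label{drift}
\E\big[\En(f_{t+1})\,\big|\,f_t\big]=\En(f_t)-\tfrac1n\,\Di(f_t).
\end{equation}
If $\delta(v)>0$, put
$A(v):=\sum_{w\sim v}\big(|f(w)-f(v)|+\delta(v)\big)^{p-2}$. Otherwise put
$A(v):=0$.

\begin{lemma}\label{local}
At every vertex, $|\Delta f(v)|\asymp A(v)\,\delta(v)$ and
$D(v)\asymp A(v)\,\delta(v)^2$. Moreover,
\begin{equation}\label{small}
\sum_v\sum_{w\sim v}\big(|f(w)-f(v)|+\delta(v)\big)^p\leq C\,\En(f).
\end{equation}
\end{lemma}

\begin{proof}
Fix $v$ and write $\delta=\delta(v)$ and $x_w=f(w)-f(v)$. The case $\delta=0$
is trivial, and by symmetry we may assume $M_pf(v)=f(v)+\delta$. The function
$g(s)=\sum_{w\sim v}\psi(x_w-s)$ decreases from $g(0)=\Delta f(v)$ to
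$g(\delta)=0$. By (\ref{psi}) and $|x_w-\delta|+\delta/2\asymp|x_w|+\delta$,
both $g(0)-g(\delta)$ and $g(\delta/2)-g(\delta)$ are of order $A(v)\,\delta$.
Since $D(v)=p\int_0^\delta g(s)\,ds$, the first two claims follow.

The minimizing property (\ref{rule}) gives
$$d(v)\,\delta^p\leq2^{p-1}\sum_{w\sim v}\big(|x_w|^p+|x_w-\delta|^p\big)
\leq2^p\sum_{w\sim v}|x_w|^p,$$
which implies (\ref{small}).
\end{proof}

\noindent
The next lemma is the route to upper bounds taken in \cite{ANP} and \cite{Gan}.

\begin{lemma}\label{gap}
If $\lambda>0$ and $\Di(f)\geq\lambda\,\En(f)$ for all $f$, then
$T_p(G,\epsilon)\leq C\,n\lambda^{-1}\log(n/\epsilon)$.
\end{lemma}

\begin{proof}
Note that $\lambda\leq2$, since $\Di\leq2\En$. By (\ref{drift}),
$\E\En(f_t)\leq n^2e^{-\lambda t/n}$. A profile with oscillation larger than
$\epsilon$ has energy at least $(\epsilon/n)^p$. Therefore
$\Prob(\tau_p(\epsilon)>t)\leq\min\{1,\,n^2(n/\epsilon)^pe^{-\lambda t/n}\}$,
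and it remains to sum over $t$.
\end{proof}

\subsection{Comparison with the spectral gap}

Two standard devices enter the proof. Part (a) uses the substitution
$|f|^{q/2}\sgn f$ from Matou\v{s}ek's extrapolation of Poincar\'e inequalities
\cite{Mat}. Part (b) uses dyadic truncation, see for instance \cite{BCLS}.

\begin{proof}[Proof of Theorem \ref{positive}]
(a) Here all quantities refer to the exponent $q$. Let $f$ be non-constant.
After adding a constant to $f$, the function $g=|f|^{q/2}\sgn f$ satisfies
$\sum_vd(v)g(v)=0$. Put $S=\sum_vd(v)|f(v)|^q$. The mean value theorem and
H\"older's inequality give
$$\gamma S\leq\sum_e|\nabla_eg|^2
\leq C\sum_{e=\{v,w\}}|\nabla_ef|^2\big(|f(v)|+|f(w)|\big)^{q-2}
\leq C\,\En(f)^{2/q}S^{1-2/q},$$
so $S^{2/q}\leq C\gamma^{-1}\En(f)^{2/q}$. Lemma \ref{local} shows that
$|\Delta f(v)|^2\leq CA(v)D(v)$. Using (\ref{parts}) and Cauchy--Schwarz, and
then H\"older's inequality together with (\ref{small}), we obtain
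$$\En(f)^2\leq C\,\Di(f)\sum_vf(v)^2A(v)
\leq C\,\Di(f)\,S^{2/q}\,\En(f)^{1-2/q}
\leq C\gamma^{-1}\,\Di(f)\,\En(f).$$
Thus Lemma \ref{gap} applies with $\lambda=c\gamma$.

\medskip\noindent
(b) We proceed in two steps.

(i) {\em There are a profile $f_0$ and non-empty sets $U,Z$ such that $f_0=1$
on $U$, $f_0=0$ on $Z$, and
$\En(f_0)\leq16\,\gamma^{p/2}\min\{\vol(U),\vol(Z)\}$.}

Let $g$ be an eigenfunction for $\gamma$, with its sign chosen such that
$Z=\{g\leq0\}$ has at least half of the total volume. Then
$$\sum_e|\nabla_eg_+|^2\leq\sum_e\nabla_eg\,\nabla_eg_+
=\gamma\sum_vd(v)\,g_+(v)^2.$$
For $k\in\Z$ let $U_k=\{g\geq2^k\}$ and $g_k=\min\{1,(2^{-k}g-1)_+\}$, and put
$\Sigma=\sum_k4^k\vol(U_k)\in(0,\infty)$. Since
$\sum_k2^k|\nabla_eg_k|=|\nabla_eg_+|$, we have
$\sum_k4^k\sum_e|\nabla_eg_k|^2\leq4\gamma\Sigma$. At most $\vol(U_k)$ edges
have $\nabla_eg_k\neq0$, so H\"older's inequality yields
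$$\sum_k4^k\,\En(g_k)\leq(4\gamma\Sigma)^{p/2}\,\Sigma^{1-p/2}
\leq16\,\gamma^{p/2}\sum_k4^k\vol(U_{k+1}).$$
Hence $\En(g_k)\leq16\gamma^{p/2}\vol(U_{k+1})$ for some $k$ with
$U_{k+1}\neq\emptyset$. Take $f_0=g_k$ and $U=U_{k+1}$.

(ii) {\em From this profile, consensus takes at least $cn/\gamma$ steps in
expectation.}

For any $f$, write $\delta^p=(\delta^2a^{p-2})^{p/2}(a^p)^{1-p/2}$ with
$\delta=\delta(v)$ and $a=|f(w)-f(v)|+\delta(v)$. Summing over $v$ and
$w\sim v$, we get from H\"older's inequality and Lemma \ref{local} that
$$\sum_vd(v)\,\delta(v)^p\leq C\,\Di(f)^{p/2}\,\En(f)^{1-p/2}.$$
Fix $t\geq1$ and put $\theta=t/n$. Let $X(v)$ be the sum of the $p$th powers of
the sizes of the jumps made at $v$ up to time $t$. We have
$\En(f_s)\leq\En(f_0)$ for all $s$, and $\sum_s\E\Di(f_s)\leq n\En(f_0)$ by
(\ref{drift}). Jensen's inequality therefore gives
$$\E\sum_vd(v)X(v)\leq\frac Cn\,\En(f_0)^{1-p/2}\sum_{s<t}\E\big[\Di(f_s)^{p/2}\big]
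\leq C\,\theta^{1-p/2}\,\En(f_0).$$

Call $v$ {\em displaced} if $|f_t(v)-f_0(v)|\geq\frac14$. A displaced vertex
either has been updated more than $16\theta$ times, which has probability at
most $\frac1{16}$, or satisfies $X(v)\geq4^{-p}(16\theta)^{1-p}$. For
$S\in\{U,Z\}$, the expected volume of the displaced part of $S$ is thus at most
$$\tfrac1{16}\vol(S)+C\,\theta^{p/2}\,\En(f_0)
\leq\big(\tfrac1{16}+C(\gamma\theta)^{p/2}\big)\vol(S).$$
If $t\leq cn/\gamma$, this is at most $\frac14\vol(S)$. With probability at
least $\frac12$, both $U$ and $Z$ then contain a vertex that is not displaced,
which forces $\osc f_t>\frac12$. So $\Prob(\tau_p(\frac12)>t)\geq\frac12$ for
all $0\leq t\leq cn/\gamma$, the case $t=0$ being trivial.
\end{proof}

\section{Exponents on the same side of 2}

\begin{theorem}\label{negative}
\begin{enumerate}[(a)]
\item Let $1<p<q<2$ or $2<p<q<\infty$. There are $\alpha>0$ and arbitrarily
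large planar graphs $G$ of maximal degree $3$ such that, for all
$\epsilon\in(0,\frac12]$,
$$T_q(G,\tfrac12)\geq\frac{n^\alpha}{\log(1/\epsilon)}\;T_p(G,\epsilon).$$
\item Let $p\in(1,\infty)\setminus\{2\}$. There are $\alpha>0$ and arbitrarily
large planar graphs $G$ of maximal degree $3$ with the following property. For
a graph $G'$ obtained from $G$ by subdividing each edge at most once, the
numbers $T_p(G,\frac12)$ and $T_p(G',\frac12)$ differ by a factor of at least
$n^\alpha$.
\end{enumerate}
\end{theorem}

\noindent
The idea can be read off from Lemma \ref{local}. A vertex responds to the force
$\Delta f(v)$ with a step of size about $|\Delta f(v)|/A(v)$, so $A(v)$ acts as
a friction coefficient. Edges with a tiny gradient create much friction if
$p<2$ and hardly any if $p>2$. Tiny gradients occur across a nearly balanced
Wheatstone bridge, and whether a bridge is balanced depends on the exponent. We
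first show how friction determines the consensus time on a long chain of
identical pieces, and then build the pieces from bridges.

\subsection{The consensus time on long chains}

On a finite connected graph $H$, with $p$-Laplacian $\Delta^H$, the equation
$\Delta^Hg=\rho$ is solvable whenever $\sum_v\rho(v)=0$, and the solution is
unique up to an additive constant. Indeed, it is the Euler--Lagrange equation
of $\frac1p\En(g)+\sum_v\rho(v)g(v)$, which is strictly convex and coercive
modulo constants. Summing $\Delta^Hg$ over a superlevel set of $g$ that
separates the endpoints of an edge $e$, we see that
\begin{equation}\label{flux}
|\nabla_eg|^{p-1}\leq\tfrac12\,\|\Delta^Hg\|_1 .
\end{equation}

\begin{definition}
A {\em cell} is a finite connected graph $H$ of maximal degree at most $3$ with
two distinct {\em terminals} $a,b$ of degree at most $2$. Its {\em unit
potential} is the solution $h$ of $\Delta^Hh=\one_a-\one_b$ with $h(a)=0$. We
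write $N$ for the number of vertices of $H$ and set
$$R:=h(b),\qquad\beta:=\min_e|\nabla_eh|,\qquad W:=\sum_e|\nabla_eh|^{p-2}.$$
We call $R$ the {\em resistance} and $W$ the {\em friction} of the cell. The
latter is only used if $\beta>0$.

The {\em chain} of length $L$ consists of copies $H_1,\dots,H_L$ of $H$ with
terminals $a_i,b_i$, two further vertices $b_0$ and $a_{L+1}$, and the edges
$e_i=(b_i,a_{i+1})$ for $0\leq i\leq L$.
\end{definition}

\noindent
By (\ref{parts}) we have $\En(h)=R$. By (\ref{flux}) all gradients of $h$ are
at most $1$ in absolute value, so $R$ is at most the distance between $a$ and
$b$. One of the edges at $a$ has $|\nabla_eh|^{p-1}\geq\frac12$, whence
$R,W\geq c$.

\begin{proposition}\label{chain}
There is a constant $K=K(p)$ such that for every cell with $\beta>0$ and every
$L\geq(N/\beta)^K$, the chain $G$ of length $L$ satisfies
\begin{enumerate}[(i)]
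\item $T_p(G,\epsilon)\leq C\,nL^2RW\log(n/\epsilon)$ for all
$\epsilon\in(0,\frac12]$,
\item $T_p(G,\frac12)\geq c\,nL^2RW$.
\end{enumerate}
\end{proposition}

\noindent
Both parts rest on the stability of the unit potential.

\begin{lemma}\label{stable}
Let $\beta>0$ and $\zeta:=c_0\,\beta^{\max\{p,2\}}/N$, where
$c_0=c_0(p)\in(0,1]$ is small enough. Suppose that $x\neq0$ and
$$\Delta^Hg=\psi(x)\,(\one_a-\one_b)+\sigma,\qquad
\|\sigma\|_1\leq\zeta\,|\psi(x)|.$$
Then $\nabla_eg/(x\,\nabla_eh)\in[\frac12,\frac32]$ for every edge $e$ of $H$.
\end{lemma}

\begin{proof}
By scaling we may take $x=1$. Then (\ref{flux}) bounds the gradients of $g$ and
$h$ by $C$, so $\osc(g-h)\leq CN$. Since $\sum_v\sigma(v)=0$, (\ref{psi}) and
(\ref{parts}) give
$$c\sum_e|\nabla_e(g-h)|^{\max\{p,2\}}
\leq\sum_e\big(\psi(\nabla_eg)-\psi(\nabla_eh)\big)\nabla_e(g-h)
\leq CN\zeta.$$
For small $c_0$ this implies $|\nabla_e(g-h)|\leq\beta/2$ for all $e$.
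\end{proof}

\begin{proof}[Proof of Proposition \ref{chain}]
Put $P=N/\beta\geq2$. Each of $N$, $W$ and $1/\zeta$ is at most $P^C$. By
taking $K$ large, we may assume that $L$ exceeds all the powers $P^C$ that
appear below. For a function $f$ on $G$, write $x_i=\nabla_{e_i}f$. On $H_i$ we
have
\begin{equation}\label{cell}
\Delta^{H_i}f=\Delta f+\psi(x_{i-1})\one_{a_i}-\psi(x_i)\one_{b_i},
\end{equation}
and summation gives $\psi(x_i)-\psi(x_{i-1})=\sum_{v\in H_i}\Delta f(v)$.

\medskip\noindent
(i) Let $f$ be arbitrary and set
$$S_i=\sum_{v\in H_i}|\Delta f(v)|,\qquad D_i=\sum_{v\in H_i}D(v),\qquad
y_i=|x_i|^{p/2}.$$
Let $\En_i$ be the energy of $f$ on $e_i$ and the edges of $H_i$, so that
$\En(f)=y_0^2+\sum_{i=1}^L\En_i$. Call $i\in\{1,\dots,L\}$ {\em regular} if
$2S_i<\zeta|\psi(x_i)|$.

Suppose that $i$ is regular. Then $|x_{i-1}|\asymp|x_i|$, and by (\ref{cell})
Lemma \ref{stable} applies on $H_i$ with $x=x_i$. As the degrees are at most
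$3$ and $\delta(v)\leq\max_{w\sim v}|f(w)-f(v)|$, we have
$A(v)\leq C\sum_{w\sim v}|f(w)-f(v)|^{p-2}$. Consequently
$\sum_{v\in H_i}A(v)\leq CW|x_i|^{p-2}$. Lemma \ref{local} and Cauchy--Schwarz
now give $S_i\leq C(W|x_i|^{p-2}D_i)^{1/2}$, and we conclude that
\begin{equation}\label{regular}
|y_i-y_{i-1}|\leq C|x_i|^{1-p/2}S_i\leq C\sqrt{WD_i},\qquad
\En_i\leq CR\,y_i^2.
\end{equation}

Suppose next that $i$ is not regular. We claim that
\begin{equation}\label{irregular}
y_i^2\leq\En_i\leq P^CD_i.
\end{equation}
Define $\mu\geq0$ by $\mu^{p-1}=3S_i/\zeta$. By (\ref{cell}) and (\ref{flux}),
$|\nabla_ef|\leq\mu$ for all edges $e$ meeting $H_i$. Hence
$\En_i\leq3N\mu^p$, and we may assume $\mu>0$. Some $v\in H_i$ has
$|\Delta f(v)|\geq S_i/N$, and Lemma \ref{local} gives
$$\frac{\zeta}{3N}\,\mu^{p-1}\leq|\Delta f(v)|
\leq C\mu^{p-1}\big(\delta(v)/\mu\big)^{\min\{1,\,p-1\}}.$$
Thus $\delta(v)\geq P^{-C}\mu$ and
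$D(v)\geq c\,|\Delta f(v)|\,\delta(v)\geq P^{-C}\mu^p$, which proves
(\ref{irregular}).

At the leaf $b_0$ we have $y_0^2=D(b_0)$. Given $i$, let $j\leq i$ be the
largest index that is not regular, with $j=0$ if there is none. Then
$$y_i\leq y_j+C\sum_{l=j+1}^i\sqrt{WD_l}
\leq\sqrt{P^C\,\Di(f)}+C\sqrt{LW\,\Di(f)}\leq C\sqrt{LW\,\Di(f)}.$$
Summing the energy bounds in (\ref{regular}) and (\ref{irregular}) yields
$\En(f)\leq CL^2RW\,\Di(f)$, and Lemma \ref{gap} proves (i).

\medskip\noindent
(ii) We construct a function $u$ that grows quickly along the chain and
satisfies $M_pu\leq u+1$. Let $c_1=c_1(p)\in(0,\frac12]$ be small and define
$$x_0=1,\qquad\psi(x_i)=(1+\kappa_i)\,\psi(x_{i-1}),\qquad
\kappa_i=c_1\min\{\zeta,\,W/x_{i-1}\}.$$
For a vertex $v$ of the cell, let $\omega(v)$ be the sum of
$|\nabla_eh|^{p-2}$ over the edges of the cell at $v$, so that
$\sum_v\omega(v)=2W$. On $H_i$ solve
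$$\Delta^{H_i}u=\rho_i+\psi(x_{i-1})\one_{a_i}-\psi(x_i)\one_{b_i},
\qquad\rho_i=\frac{\kappa_i\,\psi(x_{i-1})}{2W}\,\omega.$$
This is possible because the right-hand side sums to zero. Fix the additive
constants and the values at the two ends by $u(b_0)=0$ and
$\nabla_{e_i}u=x_i$. Then $\Delta u=\rho_i$ on $H_i$ by (\ref{cell}), and Lemma
\ref{stable} applies on $H_i$ with $x=x_i$.

The inequality $M_pu\leq u+1$ is clear at $b_0$ and $a_{L+1}$. Suppose that it
fails at some $v\in H_i$, so that $\delta(v)>1$. The map
$\delta\mapsto\delta(s+\delta)^{p-2}$ is increasing, and
$(s+1)^{p-2}\geq\frac12s^{p-2}\min\{1,s\}$ for $s>0$. Lemmas \ref{local} and
\ref{stable} therefore give
$$\rho_i(v)\geq c\sum_{w\sim v}\big(|u(w)-u(v)|+1\big)^{p-2}
\geq c\,x_i^{p-2}\,\omega(v)\min\{1,\beta x_i\}.$$
On the other hand, $\zeta\leq\beta$, $W\geq c$ and $x_{i-1}\asymp x_i$ imply
$$\rho_i(v)\leq Cc_1\,x_i^{p-2}\,\omega(v)\min\{1,\beta x_i\}.$$
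This is a contradiction once $c_1$ is small enough.

Next, $x_i-x_{i-1}\geq c\min\{\zeta x_{i-1},W\}\geq c\zeta$. After at most
$P^C$ steps $x_i$ has reached $W/\zeta$, and from then on the increments are at
least $cW$. Thus $x_i\geq cLW$ for $i\geq L/4$. Every vertex $v\neq a$ of the
cell has $\Delta^Hh(v)\leq0$, and hence, as $\beta>0$, a neighbor with a smaller
value of $h$. So $v$ can be reached from $a$ by a path along which $h$
increases. Lemma \ref{stable} then shows that $u\geq u(a_i)$ on $H_i$ and
$u(b_i)-u(a_i)\geq x_iR/2$. It follows that $u\geq0$ everywhere, and that
$u\geq\Lambda:=cL^2RW$ at $a_{L+1}$ and on all $H_i$ with $i>L/2$.

Let $f_0$ equal $1$ on these vertices and $0$ elsewhere, so that
$\Lambda f_0\leq u$. Let $\ell_t(v)$ be the maximal length $\ell$ of a sequence
of times $1\leq s_1<\dots<s_\ell\leq t$ such that $v_{s_1},\dots,v_{s_\ell}$ is
a walk in $G$ ending at $v$, with $\ell_t(v)=0$ if $v$ has not been updated.
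The monotonicity of $M_p$ and $M_pu\leq u+1$ give, by induction on $t$,
$$\Lambda f_t(v)\leq u(v)+\ell_t(v).$$
For $\ell=\lceil\Lambda/4\rceil$ and $t\leq n\ell/40$, a union bound shows that
$$\Prob\big(f_t(b_0)\geq\tfrac14\big)\leq\Prob\big(\ell_t(b_0)\geq\ell\big)
\leq3^\ell\binom t\ell n^{-\ell}
\leq\Big(\frac{3et}{n\ell}\Big)^\ell\leq\frac14.$$
Interchanging the terminals does not change $N$, $\beta$, $R$ or $W$. The same
argument, applied to $1-f_t$ and the reversed chain, thus gives
$\Prob(f_t(a_{L+1})\leq\frac34)\leq\frac14$. Hence
$\Prob(\tau_p(\frac12)>t)\geq\frac12$ for all $t\leq n\Lambda/160$, which
proves (ii).
\end{proof}

\subsection{Nested Wheatstone bridges}

In this subsection the exponent is called $r$, and we add it as a subscript
where necessary. Suppose that a cell is attached to a larger graph only at its
terminals, and that $\Delta g=0$ at all its other vertices. By uniqueness, $g$
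equals $xh$ on the cell, up to a constant, for some $x\in\R$. The cell then
carries the current $\psi(x)$ and has the potential difference $Rx$ between its
terminals. In particular, resistances add in series.

We use two kinds of arms. The first is a path with $s$ edges, which has
resistance $s$. For the second, take a $4$-cycle, attach a pendant edge at each
of two opposite corners, and join $m$ copies of this graph in series. The
current splits evenly in each $4$-cycle, so the resulting graph $Q_m$ has
resistance $m\varrho_r$, where
$$\varrho_r:=2+2\cdot2^{-1/(r-1)}\in(2,4).$$
What matters is that $\varrho_r$ is strictly increasing in $r$.

\begin{definition}
Let $m\leq s\leq8m$ be positive integers and let $H$ be a cell. The cell $B(H)$
has terminals $a,b$ and two further junctions $o,o'$, which are connected as
follows:
\begin{enumerate}[(i)]
\item $a$ to $o$, and $o'$ to $b$, each by a path with $s$ edges;
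\item $a$ to $o'$, and $o$ to $b$, each by a copy of $Q_m$;
\item $o$ to $o'$ by a path with $m$ edges, the cell $H$, and another path with
$m$ edges, in series.
\end{enumerate}
We write $B^k(H)$ for the result of applying this operation $k$ times.
\end{definition}

\noindent
Each application adds at most $30m$ edges. The terminals of $B(H)$ are at
distance at most $12m$, so its resistance is at most $12m$. If $H$ is planar
with both terminals on the outer face, then so is $B(H)$.

\begin{lemma}\label{bridge}
Let $H$ be a cell of resistance at most $12m$. On the innermost copy of $H$,
the unit potential of $B^k(H)$ equals, up to a constant, $\xi$ times the unit
potential of $H$, for a number $\xi$ with the following properties.
\begin{enumerate}[(i)]
\item All gradients outside this copy have absolute value in $[c|\xi|,1]$.
\item $|\xi|\leq|s/m-\varrho_r|^k$.
\item For every $\kappa>0$ there is $\eta=\eta(r,\kappa)\in(0,1)$ such that
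$|s/m-\varrho_r|\geq\kappa$ implies $|\xi|\geq\eta^k$.
\end{enumerate}
\end{lemma}

\begin{proof}
Consider $k=1$. The connection from $o$ to $o'$ has a resistance
$Z\in[2m,14m]$. For $z\in[-1,1]$ define $x(z),y(z)\geq0$ by
$$\psi(x(z))=\tfrac12\big(1+\psi(z)\big),\qquad
\psi(y(z))=\tfrac12\big(1-\psi(z)\big).$$
Send the current $\psi(x(z))$ through the two paths with $s$ edges,
$\psi(y(z))$ through the two copies of $Q_m$, and $\psi(z)$ from $o$ to $o'$.
This is a unit flow from $a$ to $b$. It comes from a potential if and only if
\begin{equation}\label{balance}
\frac Zm\,z=\varrho_r\,y(z)-\frac sm\,x(z).
\end{equation}
The right-hand side is continuous and decreasing in $z$. It is positive at
$-1$, negative at $1$, and equals $2^{-1/(r-1)}(\varrho_r-s/m)$ at $0$. Hence
(\ref{balance}) has a unique solution $z\in(-1,1)$. It satisfies
$|z|\leq|s/m-\varrho_r|$ and vanishes only if $s/m=\varrho_r$.

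The solution depends continuously on $(s/m,Z/m)$, regarded as a point of the
compact set $[1,8]\times[2,14]$. Therefore $x(z),y(z)\geq c$, and
$|z|\geq\eta(r,\kappa)$ whenever $|s/m-\varrho_r|\geq\kappa$.

For general $k$, this computation applies at each of the $k$ levels and gives
numbers $z_1,\dots,z_k$, counted from the outside, with $\xi=z_1\cdots z_k$.
Claims (ii) and (iii) follow. The absolute gradients at level $i$ equal
$|z_1\cdots z_{i-1}|$ times one of $x(z_i)$, $y(z_i)$, $2^{-1/(r-1)}y(z_i)$ and
$|z_i|$, which proves (i).
\end{proof}

\begin{proof}[Proof of Theorem \ref{negative}]
We treat both parts at once. Let $r,r'$ be both in $(1,2)$ or both in
$(2,\infty)$. For a large integer $m$, set
$$s=\lfloor m\varrho_r\rfloor+1,\qquad
s'=\begin{cases}s&\text{if }r'\neq r,\\2s&\text{if }r'=r.\end{cases}$$
We compare the cell $B^k(H)$ built with $s$, for the exponent $r$, to the cell
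$B^k(H)$ built with $s'$, for the exponent $r'$. Quantities belonging to the
second one carry a prime.

We have $0<s/m-\varrho_r\leq1/m$, whereas $|s'/m-\varrho_{r'}|$ stays bounded
away from $0$ as $m\to\infty$. By Lemma \ref{bridge}, for all large $m$,
\begin{equation}\label{xi}
\eta_m^k\leq|\xi|\leq m^{-k}\qquad\text{and}\qquad|\xi'|\geq\eta^k,
\end{equation}
where $\eta_m>0$ may depend on $m$, but $\eta\in(0,1)$ does not.

\medskip
{\em Exponents below $2$.} Let $H$ be a single edge. This edge alone gives
$W\geq m^{(2-r)k}$. By Lemma \ref{bridge}(i),
$W'\leq31mk\,(c\eta^k)^{r'-2}\leq Cmk\,\eta^{-k}$. We fix $m$ so large that
$m^{2-r}\geq2/\eta$ and obtain
\begin{equation}\label{below}
W/W'\geq c\,2^k/(mk).
\end{equation}

{\em Exponents above $2$.} Let $H$ consist of two binary trees of depth $jk$,
mirror images of each other, whose leaves are identified in pairs. The roots
are the terminals. For either exponent $\nu\in\{r,r'\}$, each of the
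$2\cdot2^i$ edges at depth $i$ carries the current $2^{-i}$ and has absolute
gradient $2^{-i/(\nu-1)}$. Thus $R_\nu(H)\leq C$, which is at most $12m$ for
large $m$, and
$$W_\nu(H)=2\sum_{i=1}^{jk}2^{i/(\nu-1)}\asymp2^{jk/(\nu-1)}.$$
Together with (\ref{xi}), this gives
$$W'\geq\big(\eta^{r'-2}\,2^{j/(r'-1)}\big)^k,\qquad
W\leq30mk+C\big(m^{2-r}\,2^{j/(r-1)}\big)^k.$$
First fix the integer $j$ such that the first bracket is at least $2$. Then fix
$m$ such that the second bracket is at most $1$. We obtain
\begin{equation}\label{above}
W'/W\geq c\,2^k/(mk).
\end{equation}

\medskip
Now $m$ and $j$ depend only on the exponents, and we let $k\to\infty$. In both
cases $R\asymp R'\asymp1$. By (\ref{xi}) and Lemma \ref{bridge}(i), both
$N/\beta$ and $N'/\beta'$ are at most $e^{Ck}$. So Proposition \ref{chain}
applies to both cells with a common length $L\leq e^{Ck}$. The resulting chains
$G$ and $G'$ are planar, have maximal degree $3$, and their numbers of vertices
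satisfy $k\leq n\leq n'\leq2n\leq e^{Ck}$. In particular
$\log(n'/\epsilon)\leq Ck\log(1/\epsilon)$. By Proposition \ref{chain} and
(\ref{below}), respectively (\ref{above}), the ratio
$$\frac{T_r(G,\frac12)}{T_{r'}(G',\epsilon)}\quad\text{if }r,r'<2,
\qquad\text{respectively}\qquad
\frac{T_{r'}(G',\frac12)}{T_r(G,\epsilon)}\quad\text{if }r,r'>2,$$
is at least $c\,2^k/(k^2\log(1/\epsilon))$. For some $\alpha>0$ and all large
$k$, this exceeds $n^\alpha/\log(1/\epsilon)$.

For part (a), take $(r,r')=(q,p)$ if $q<2$ and $(r,r')=(p,q)$ if $p>2$. In both
cases $G'=G$. For part (b), take $r=r'=p$. Then $G'$ arises from $G$ by
subdividing each edge of the arms of the first kind once.
\end{proof}

\begin{remark}\label{rem}
\begin{enumerate}[(a)]
\item In the model of \cite{GPZ}, the vertices of a non-empty boundary set are
never updated, and one waits until $f_t$ is uniformly within $\epsilon$ of the
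$p$-harmonic extension of the boundary values. Declare $a_{L+1}$ to be the only
boundary vertex of the chain, so that this extension is constant.

The proof of Proposition \ref{chain}(i) does not use $D(a_{L+1})$, so the upper
bound remains valid. In the proof of (ii) the boundary value is $1$, while
$f_t(b_0)<\frac14$ with probability at least $\frac34$ for all
$t\leq(n-1)\Lambda/160$. So the lower bound remains valid as well. Theorem
\ref{negative} therefore also holds for the worst-case approximation times of
\cite{GPZ}, which are thus not approximately decreasing in $p$.

\item For $p=2$, Theorem \ref{positive} shows that $n/\gamma$ determines
$T_2(G,\frac12)$ up to a factor of order $\log n$. Theorem \ref{negative}(b)
restricts any analogous formula for $p\neq2$. No graph parameter that changes
by only a bounded factor when edges are subdivided once can determine $T_p$ up
to a factor $n^{o(1)}$, even among planar graphs of maximal degree $3$.

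\item We have not tried to optimize $\alpha$, and we do not know the largest
possible order of $T_q/T_p$ on graphs with $n$ vertices.
\end{enumerate}
\end{remark}

\section{Starting from a common profile}

Theorem \ref{negative}(a) already answers the question of \cite{ANP} in the
negative: start both dynamics from a profile that is nearly worst for $q$. It
leaves open whether a comparison profile by profile is possible for
$p\leq2\leq q$. This is not the case either.

\begin{theorem}\label{common}
Let $p,q\in(1,\infty)$ be distinct. There are $\epsilon\in(0,\frac12]$ and
arbitrarily large trees, each with an initial profile $f_0$, such that
$$\E\tau_p(\epsilon)\leq C\,n\log n\qquad\text{and}\qquad
\E\tau_q(\epsilon)\geq c\,n^{1+1/(8q)}.$$
\end{theorem}

\noindent
The tree consists of two adjacent centers $o,o'$ with $m$ leaves each, so
$n=2m+2$. We first check that a center which starts in balance with its leaves
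hardly moves for a long time.

\begin{lemma}\label{star}
Run the dynamics with exponent $r\in(1,\infty)$ on this tree, and put
$J=m^{1/(8r)}$. Suppose that $v\in\{o,o'\}$ satisfies
$$\Big|\sum_{w\text{ \upshape leaf at }v}\psi\big(f_0(v)-f_0(w)\big)\Big|\leq1.$$
If $m$ is large, then with probability at least $1-e^{-m^c}$ we have
$|f_t(v)-f_0(v)|\leq2/J$ for all $t\leq nJ$.
\end{lemma}

\begin{proof}
Let $O_t$ be the set of leaves at $v$ that have not been updated by time $t$.
Given its size, $O_t$ is uniformly distributed. Hoeffding's inequality for
sampling without replacement \cite{Hoe} says that a sum of at most $m$ sampled
numbers in $[-1,1]$ deviates from its mean by more than $x$ with probability at
most $2e^{-x^2/(2m)}$. We combine it with a union bound over $t$ and with the
Chernoff bound for the number of updates at $v$. With probability at least
$1-e^{-m^c}$, the vertex $v$ is then updated at most $2J$ times up to time $nJ$,
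and
$$\Big|\sum_{w\in O_t}\psi\big(f_0(v)-f_0(w)\big)\Big|\leq m^{2/3}
\qquad\text{for all }t\leq nJ.$$

On this event we show by induction that the $i$th update of $v$ leaves it
within $i/J^2$ of $f_0(v)$. Let this update take place at time $t+1\leq nJ$ and
put $y=f_0(v)+i/J^2$. For $w\in O_t$, (\ref{psi}) gives
$$\psi\big(y-f_t(w)\big)\geq\psi\big(f_0(v)-f_0(w)\big)+cJ^{-2r}.$$
Every other leaf $w$ at $v$ holds an earlier value of $v$, so
$\psi(y-f_t(w))\geq J^{-2r}$ by the induction hypothesis. The other center
contributes at least $-1$. As $J^{-2r}=m^{-1/4}$, we find
$$\sum_{w\sim v}\psi\big(y-f_t(w)\big)\geq c\,m^{3/4}-m^{2/3}-1>0,$$
which means $f_{t+1}(v)<y$. The lower bound is symmetric.
\end{proof}

\begin{proof}[Proof of Theorem \ref{common}]
Let $m$ be a large multiple of $3$. Give one third of the leaves at $o$ the
opinion $1$ and the remaining leaves at $o$ the opinion $0$. The $r$-mean of
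these values is $\mu_r=(1+2^{1/(r-1)})^{-1}$, which is strictly increasing in
$r$. Give all other vertices the opinion $\mu_p$, and set
$\epsilon=|\mu_q-\mu_p|/3$.

For the exponent $p$, Lemma \ref{star} applies to both centers. For any fixed
$K>1$, all leaves have been updated by time $\lceil Kn\log n\rceil$ with
probability at least $1-n^{1-K}$. For large $m$, the oscillation at that time is
therefore at most $4/J\leq\epsilon$ with probability at least $1-2n^{1-K}$. On
the complementary event, (\ref{anp}) bounds the expected remaining time. Taking
$K$ large gives $\E\tau_p(\epsilon)\leq Cn\log n$.

For the exponent $q$, let $\sigma$ be the time of the first update at $o$, and
let $\theta>0$ be a small constant. The event $\{\sigma\leq\theta n\}$ has
probability at least $\theta/2$ for large $n$. On this event, for all
$y\in[0,1]$,
$$\Big|\sum_{w\sim o}\psi\big(y-f_{\sigma-1}(w)\big)
-\frac m3\big(2\psi(y)-\psi(1-y)\big)\Big|\leq2\theta n+1.$$
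The function $2\psi(y)-\psi(1-y)$ is strictly increasing and vanishes at
$\mu_q$. Hence $|f_\sigma(o)-\mu_q|\leq\epsilon$ if $\theta$ is small and $m$
is large.

At time $\sigma$, the vertex $o'$ and its leaves still hold the opinion
$\mu_p$, and $o$ holds the $q$-mean of its neighbors. So both centers satisfy
the hypothesis of Lemma \ref{star} for the profile $f_\sigma$, and their
opinions differ by at least $2\epsilon$. By the strong Markov property, with
conditional probability at least $\frac12$ they differ by more than $\epsilon$
throughout the next $\lfloor n\,m^{1/(8q)}\rfloor$ steps. This proves the lower
bound on $\E\tau_q(\epsilon)$.
\end{proof}

\end{document}
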